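\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Planck Corrections to All Orders in Spiralling Axion Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At first order in $|\Phi|^2/M_{Pl}^2$, Planck corrections to the minimal spiralling axion inflation model are known to satisfy $\Delta n_s=-\Delta r/16$. Present data require a shift of $r$ which is too large for a first-order treatment. We solve the model to all orders in the corrections, at leading order in slow-roll, and obtain an identity which replaces the first-order relation. For arbitrary corrections with coefficients bounded by one and $|\Phi|^2\le M_{Pl}^2/4$, we prove the optimal bounds $r\ge\frac{32}{25}(1-n_s)$ and $r\ge(2.16\ldots)/N$. This whole regime lies above the observed limit on $r$ for $N\le63$. We then show that the first-order relation is exact if and only if the corrections are equivalent to a single operator, the non-minimal coupling $\zeta|\Phi|^2R$. With this operator the model can be solved in closed form, including the radial motion, and obeys the optimal inequalities $4/(3N)\le1-n_s-r/16\le25/(12N)$. It agrees with observation at sub-Planckian field values, giving $n_s\approx0.973$--$0.974$ for $0.005\lesssim r\lesssim0.033$ when $N=55$.
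\end{abstract}

\maketitle

\section{Introduction}

The combination of Planck, ACT, SPT and BICEP/Keck data now gives \cite{balkenhol}
\begin{equation}\label{data1}
r<0.034\;\;(95\%)\;,\qquad n_s=0.9682\pm0.0032\;.
\end{equation}
Including DESI data changes this to
\begin{equation}\label{data2}
r<0.035\;\;(95\%)\;,\qquad n_s=0.9728\pm0.0029\;.
\end{equation}
A tensor-to-scalar ratio near this limit would still require an inflaton trajectory of super-Planckian length \cite{lyth}. Such a trajectory can be contained in a sub-Planckian region of field space if it winds, as in the two-axion models of \cite{knp,berg} and the complex field models of \cite{mcd0,baren}. The role of the field space metric in these models was studied in \cite{erlich}.

A particularly economical example is McDonald's minimal spiralling axion model \cite{mcd1}, which uses one complex field $\Phi$ and one confining gauge group. Without corrections it predicts $n_{s\,0}=1-5/(3N)$ and $r_0=16/(3N)$. In \cite{mcd2}, McDonald computed the shifts $\Delta n_s=n_s-n_{s\,0}$ and $\Delta r=r-r_0$ at first order in $|\Phi|^2/M_{Pl}^2$ and found the consistency relation
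\begin{equation}\label{old}
\Delta n_s=-\frac{\Delta r}{16}\;,\qquad\text{or equivalently}\qquad n_s=1-\frac{4}{3N}-\frac{r}{16}\;.
\end{equation}
We are not aware of any extension of this result beyond first order. An extension is now necessary, since $r_0=0.097$ at $N=55$ must be reduced by a factor of about three. A first-order calculation cannot decide whether such a reduction is possible, or whether Eq.~(\ref{old}) would survive it.

There has been much related work on flattening a potential by a non-minimal coupling to gravity \cite{sbb,bs,klr}. In Palatini gravity \cite{bauer}, Dioguardi, Gianesello and Racioppi \cite{dgr} have shown that, when the potential is the square of the non-minimal coupling function, $r$ and the scalar amplitude are both divided by the conformal factor and $n_s$ increases. The limiting value $n_s=1-4/(3N)$ is that of an inverse-linear plateau. It has been obtained from poles in the kinetic term \cite{galante}, from non-minimal couplings with specially chosen kinetic functions \cite{kl}, and from metric-affine gravity \cite{dio}. We will also use the idea of treating the spectral index as a differential equation in $N$ \cite{mukhanov,creminelli}.

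Here we treat the Planck corrections to the spiralling model without expanding in them. There are three main results. The first is the all-order form of the consistency relation, Eq.~(\ref{identity}), together with a classification of the corrections for which Eq.~(\ref{old}) is exact. The second is the optimal range of $r$ for corrections with bounded coefficients, Eqs.~(\ref{range}) and (\ref{local}). The third is the solution of the non-minimally coupled model, with the optimal inequalities of Eq.~(\ref{twosided}). The winding makes this model behave like those of \cite{dgr}, although it has ordinary metric gravity and a canonical Jordan frame kinetic term. The exactness of Eq.~(\ref{old}) for a tightly wound spiral can therefore be viewed as an instance of their mapping. The converse statement and the bounds do not follow from it.

\section{The Spiralling Axion Model with General Planck Corrections}

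We set $M_{Pl}=1$ and write $\Phi=\sqrt{x}\,e^{i\theta}$. In the model of \cite{mcd1}, the phase $\theta$ couples to the topological charge density of the gauge sector through the anomaly of a $U(1)_A$ symmetry, while $x=|\Phi|^2$ couples to it directly with strength $\xi$. As in \cite{mcd1,mcd2}, we work at tree level and assume that only the anomaly breaks $U(1)_A$. Including all symmetric corrections with up to two derivatives, the Lagrangian is\footnote{A term proportional to $\partial x\cdot\partial\theta$ can be removed by an $x$-dependent shift of $\theta$, which redefines $f_\xi$ and $K$. Additive corrections to the potential, and any $x$-dependence of the energy at the minimum of the non-perturbative term, are included in $f_v$.}
\begin{equation}\label{lag}
\frac{{\cal L}}{\sqrt{-g}}=\frac{F}{2}R-Z|\partial\Phi|^2-\frac{K}{2}(\partial x)^2-\lambda x^2f_v-\Lambda_{sc}^4\left[1-\cos(\theta+\Theta)\right]\;,\qquad\Theta=\frac{xf_\xi}{\Lambda^2}\;.
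\end{equation}
Here $\Lambda^2=1/(32\pi^2\xi)$ and $\Lambda_{sc}$ is the confinement scale. The functions $F$, $Z$, $K$, $f_v$ and $f_\xi$ are analytic in $x$, with $F=Z=f_v=f_\xi=1$ at $x=0$. The analysis of \cite{mcd2} corresponds to $F=Z=1$ and $K=0$, with $f_v$ and $f_\xi$ kept to first order.

Let $\tau=\ln x$. A dot will denote $d/d\tau$ and a prime $d/dx$. In the Einstein frame the field space metric is $W_r\,d\tau^2+\rho^2d\theta^2$, where
\begin{equation}\label{metric}
W_r=\frac{xZ+2x^2K}{2F}+\frac32\left(\frac{\dot F}{F}\right)^2\;,\qquad\rho^2=\frac{2xZ}{F}\;.
\end{equation}
For sufficiently large $\Lambda_{sc}$ the field is confined to the spiral groove $\theta+\Theta=0$ mod $2\pi$. The conditions for this are derived in Appendix A. It is convenient to define
\begin{equation}
f=\frac{f_v}{F^2}\;,\qquad z=\frac{Z}{F}\;,\qquad p=(xf_\xi)'\;,\qquad w=zp^2\;.
\end{equation}
The potential $U$ and the canonical inflaton $\hat a$ along the groove are then given by
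\begin{equation}\label{groove}
U=\lambda x^2f\;,\qquad d\hat a^2=W\,d\tau^2\;,\qquad W=W_\theta+W_r\;,\qquad W_\theta=\rho^2\dot\Theta^2=\frac{2x^3w}{\Lambda^4}\;.
\end{equation}

We assume that $F$, $f$, $w$, $W_r$ and the logarithmic slope $\gamma=\dot U/U$ are positive between the origin and the field value of interest. At leading order in slow-roll,
\begin{equation}\label{sr1}
T\equiv\frac{dN}{d\tau}=\frac{W}{\gamma}\;,\qquad\epsilon=\frac{r}{16}=\frac{\gamma^2}{2W}=\frac{\gamma}{2T}\;,\qquad A_s=\frac{U}{24\pi^2\epsilon}\;.
\end{equation}
Since $d\ln U/dN=2\epsilon$, the spectral index is
\begin{equation}\label{sr2}
1-n_s=\frac{d\ln A_s}{dN}=2\epsilon-\frac{d\ln\epsilon}{dN}\;.
\end{equation}
As in \cite{mcd2}, $N$ is counted from $x=0$. Throughout, ``exact'' means exact in the Planck corrections within Eqs.~(\ref{sr1}) and (\ref{sr2}).

For fixed $x$ and fixed correction functions, $W=\gamma T$ is of order $N$, whereas $W_r$ does not depend on $N$. Neglecting $W_r$ is then an error of the same order as the slow-roll approximation. We refer to $W=W_\theta$ as the tightly wound limit. It is the limit used in \cite{mcd1,mcd2}. We will restore $W_r$ when we consider a large non-minimal coupling.

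\section{Modification of Predictions to All Orders}

We first consider general corrections in the tightly wound limit. Define
\begin{equation}
h(x)=\frac{2w}{\gamma}\;,\qquad\bar h(x)=3\int_0^1u^2h(ux)\,du\;.
\end{equation}
Then $T=x^3h/\Lambda^4$, and integration gives
\begin{equation}\label{Ndef}
N=\frac{s^3}{3\Lambda^4}\;,\qquad s=x\,\bar h^{1/3}\;.
\end{equation}
The variable $s=x+O(x^2)$ is an increasing analytic function of $x$. From Eq.~(\ref{sr1}),
\begin{equation}\label{Ydef}
r=\frac{16}{3N(1+Y)}\;,\qquad1+Y=\frac{2h}{\gamma\bar h}\;.
\end{equation}
We regard $Y$ as a function of $s$, with $Y(0)=0$. Using $d\ln s/dN=1/(3N)$ in Eq.~(\ref{sr2}), we obtain
\begin{equation}
1-n_s=2\epsilon+\frac1N+\epsilon\,s\frac{dY}{ds}\;.
\end{equation}
Eq.~(\ref{Ydef}) implies that $1/N=4/(3N)-\epsilon(1+Y)$. Therefore
\begin{equation}\label{identity}
\Delta n_s+\frac{\Delta r}{16}\;=\;n_s-1+\frac{4}{3N}+\frac{r}{16}\;=\;-\frac{r}{16}\left(s\frac{dY}{ds}-Y\right)\;.
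\end{equation}
This is the consistency relation to all orders. All of the corrections enter through the single function $Y(s)$.

To compare with \cite{mcd2}, we expand
\begin{equation}\label{series}
f=1+\sum_{n\ge1}a_nx^n\;,\qquad f_\xi=1+\sum_{n\ge1}b_nx^n\;,\qquad z=1+\sum_{n\ge1}c_nx^n\;,\qquad Y=\sum_{n\ge1}Y_ns^n\;.
\end{equation}
The bracket in Eq.~(\ref{identity}) becomes $\sum_n(n-1)Y_ns^n$. The $n=1$ term is absent, which is the origin of Eq.~(\ref{old}). In Appendix B we find
\begin{equation}\label{Y1}
Y_1=-\frac58\left(a_1-\frac85b_1-\frac25c_1\right)\;,
\end{equation}
which agrees with \cite{mcd2} when $c_1=0$. The first violation of Eq.~(\ref{old}) is governed by
\begin{equation}\label{Y2}
Y_2=\frac25w_2-\frac75a_2-\frac14w_1^2+\frac1{20}a_1w_1+\frac{79}{80}a_1^2\;,
\end{equation}
where $w_1=c_1+4b_1$ and $w_2=c_2+6b_2+4b_1c_1+4b_1^2$. If the first non-zero term of $Y$ is $Y_ns^n$, then $\Delta n_s=(n-2)\Delta r/16$ at that order.

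We can now find all corrections for which Eq.~(\ref{old}) is exact. Suppose that it holds over some interval of $N$. Then $s\,dY/ds=Y$ on this interval, so that $Y=2\zeta s$ for a real constant $\zeta$. By analyticity this extends down to $s=0$. Since $d\ln U/d\ln s=6N\epsilon=2/(1+Y)$ and $U/s^2\to\lambda$ as $s\to0$, the potential is fixed. The line element is also fixed, because $d\hat a^2=2\epsilon\,dN^2$. We find
\begin{equation}\label{unique}
U=\frac{\lambda s^2}{(1+2\zeta s)^2}\;,\qquad d\hat a^2=\frac{2s\,ds^2}{\Lambda^4(1+2\zeta s)}\;.
\end{equation}
Conversely, suppose that Eq.~(\ref{unique}) holds for some increasing function $s(x)=x+O(x^2)$. Then
\begin{equation}
\frac{dN}{ds}=\left(\frac{d\hat a}{ds}\right)^2\left(\frac{d\ln U}{ds}\right)^{-1}=\frac{s^2}{\Lambda^4}\;,
\end{equation}
so $s$ is the variable of Eq.~(\ref{Ndef}) and $Y=2\zeta s$.

Eq.~(\ref{unique}) is the tightly wound limit of Eq.~(\ref{groove}) with $F=1+2\zeta x$, $Z=f_v=f_\xi=1$ and $x$ renamed as $s$. Thus \emph{the first-order relation is exact if and only if, after a redefinition of $|\Phi|$, the action along the groove is that of the uncorrected model with the single additional term $\zeta|\Phi|^2R$.} In this case
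\begin{equation}\label{line}
r=\frac{16}{3N(1+2\zeta s)}\;,\qquad n_s=1-\frac{4}{3N}-\frac{r}{16}\;.
\end{equation}

We next consider how far $r$ can be shifted by corrections of natural size. Suppose that
\begin{equation}\label{class}
|a_n|,\,|b_n|,\,|c_n|\le\kappa^n\quad\text{for all }n\;,\qquad t\equiv\kappa x<t_c\equiv1-\frac{1}{\sqrt2}=0.293\;.
\end{equation}
The value $t_c$ is where $p$ can first vanish, allowing the winding of the groove to reverse. The sub-Planckian regime of \cite{mcd2} has $\kappa=1$ and $x\le1/4$. Eq.~(\ref{class}) extends it to all orders and to kinetic corrections.

In Appendix C we prove that
\begin{equation}\label{range}
S_-(t)\le\frac{r}{r_0}\le S_+(t)\;.
\end{equation}
Here $S_-$ is the value of $r/r_0$ for $a_n=-\kappa^n$ and $b_n=c_n=\kappa^n$, and $S_+$ is its value when all of these signs are reversed. Every value in between occurs. Explicitly,
\begin{equation}\label{Sminus}
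S_-(t)=\frac{3\gamma_-(t)^2(1-t)^5}{2t^3}\int_0^t\frac{v^2\,dv}{\gamma_-(v)(1-v)^5}\;,\qquad\gamma_-(v)=2-\frac{v}{(1-v)(1-2v)}\;.
\end{equation}
We also prove a bound which does not involve $N$,
\begin{equation}\label{local}
1-n_s\le\frac{r}{8}\left[1+\frac{3+2t}{(1-t)\gamma_-(t)}+2t\frac{d}{dt}\left(\frac{1}{\gamma_-(t)}\right)\right]\;.
\end{equation}
This is saturated by the same coefficients as $S_-$.

Finally we solve the model selected by Eq.~(\ref{unique}) without assuming tight winding. Let
\begin{equation}
F=1+y\;,\qquad y=2\zeta x>0\;,\qquad Z=f_v=f_\xi=1\;,\qquad K=0\;.
\end{equation}
Then $\gamma=2/(1+y)$, and Eqs.~(\ref{metric})--(\ref{sr1}) give
\begin{equation}\label{TN}
T=\frac{x^3}{\Lambda^4}+\frac x4+\frac{3y^2}{4(1+y)}\;,\qquad
N=\frac{x^3}{3\Lambda^4}+\frac x4+\frac34\left[y-\ln(1+y)\right]\;.
\end{equation}
In each expression the first term is due to the winding. The other two are those of ordinary non-minimally coupled quartic inflation \cite{sbb,bs}. Since $\epsilon=1/[(1+y)T]$, Eq.~(\ref{sr2}) gives
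\begin{equation}\label{exact}
r=\frac{16}{(1+y)T}\;,\qquad1-n_s-\frac{r}{16}=\frac{T+\dot T}{T^2}\;,\qquad A_s=\frac{\lambda x^2T}{24\pi^2(1+y)}\;,
\end{equation}
where
\begin{equation}\label{Mdef}
T+\dot T=\frac{4x^3}{\Lambda^4}+\frac x2+\frac{3y^2(3+2y)}{4(1+y)^2}\;.
\end{equation}

When $x,y\ll N$ we have $\dot T=3T=9N$, and Eq.~(\ref{line}) is recovered. When the winding is negligible and $y\gg1$, we recover the Higgs inflation value $n_s\approx1-2/N$. In Appendix D we prove that, for all $\zeta>0$, all $\Lambda$ and all $x$,
\begin{equation}\label{twosided}
\frac{4}{3N}\le1-n_s-\frac{r}{16}\le\frac{25}{12N}\;,
\end{equation}
and that neither constant can be improved. The line (\ref{old}) is therefore an upper limit on $n_s$ for the whole model, approached in the tightly wound limit.

The remaining Planck corrections can be added to this solution. Keep $F=1+y$ and take $f_v=1+ax$, $f_\xi=1+bx$ and $Z=1+cx$. We work in the tightly wound limit, at first order in $a$, $b$ and $c$ but to all orders in $y$. Appendix B then gives
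\begin{equation}\label{robust1}
r=\frac{16}{3N(1+y)}\left[1+\frac58\left(a-\frac85b-\frac25c\right)x+\frac7{10}axy\right]
\end{equation}
and
\begin{equation}\label{robust2}
n_s=1-\frac{4}{3N}-\frac{r}{16}+\frac{2axy}{5N}\;.
\end{equation}
At this order, only the correction to the potential moves the prediction off the line.

\section{Results}

We begin with the sub-Planckian regime $\kappa x\le1/4$. A model which satisfies the coefficient bounds for one value of $\kappa$ satisfies them for any larger value, so it is sufficient to set $t=1/4$. The integral in Eq.~(\ref{Sminus}) is elementary, and gives
\begin{equation}\label{Snum}
S_-(1/4)=\frac{81}{2}\left[\frac{515}{162}+36\ln\frac32-\frac{148}{\sqrt{17}}\ln\frac{9+\sqrt{17}}{8}\right]=0.4052\;.
\end{equation}
At this point $\gamma_-=4/3$ and $t\,d(1/\gamma_-)/dt=7/8$, so the bracket in Eq.~(\ref{local}) equals $25/4$. The optimal bounds are therefore
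\begin{equation}\label{bounds}
r\ge\frac{16S_-(1/4)}{3N}=\frac{2.16\ldots}{N}\;,\qquad r\ge\frac{32}{25}(1-n_s)\;.
\end{equation}

The first bound gives $r\ge0.039$ at $N=55$ and $r\ge0.036$ at $N=60$. To satisfy Eq.~(\ref{data1}) one would need both $N>63$ and $n_s>0.973$. Thus for $N\le60$ no choice of the infinitely many coefficients brings this regime below the observed limit. At $N=60$, however, the margin is only about $6\%$, which is not much larger than the neglected slow-roll corrections.

Eq.~(\ref{old}) can also fail badly in this regime. The model which saturates Eq.~(\ref{bounds}) has $\Delta n_s=-0.0004$ at $N=55$, whereas $-\Delta r/16=+0.0036$.

The situation is different for the non-minimal coupling. At $N=55$, Eq.~(\ref{exact}) gives $r<0.034$ once $y\gtrsim1.9$, which is possible with $x\le1/4$ for $\zeta\gtrsim4$. The Einstein frame series (\ref{series}) converge only for $y<1$, so this region cannot be reached by truncating the expansion at any order.

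Table I gives the predictions of Eqs.~(\ref{TN})--(\ref{Mdef}). Every entry is below the limit on $r$ and within $2\sigma$ of the value of $n_s$ in both Eq.~(\ref{data1}) and Eq.~(\ref{data2}). The entries with $y\le20$ are within $1\sigma$ of the latter. These are comparisons with the published marginalized constraints, not a likelihood analysis. For $y\le10$ the line (\ref{old}) is accurate to about $10^{-3}$, even though $r$ has been reduced by up to a factor of ten.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c}
\hline
$\;y\;$ & $r$ & $n_s$ & $\;1-\frac{4}{3N}-\frac{r}{16}\;$ & $\lambda/\zeta^2$ & $\;\xi x^{3/2}\;$\\
\hline
2 & $\;0.0325\;$ & $\;0.9736\;$ & 0.9737 & $\;9.1\times10^{-9}\;$ & 0.040\\
5 & 0.0166 & 0.9743 & 0.9747 & $3.0\times10^{-9}$ & 0.040\\
10 & 0.0094 & 0.9741 & 0.9752 & $1.4\times10^{-9}$ & 0.039\\
20 & 0.0054 & 0.9727 & 0.9754 & $7.4\times10^{-10}$ & 0.036\\
40 & 0.0035 & 0.9688 & 0.9755 & $4.5\times10^{-10}$ & 0.029\\
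\hline
\end{tabular}
\caption{The non-minimally coupled model for $N=55$ and $A_s=2.1\times10^{-9}$. The terms linear in $x$ in Eqs.~(\ref{TN}) and (\ref{Mdef}) have been dropped. For $x\le1/4$ they contribute at most $1/16$ to $N$.}
\end{table}

Two examples with $y=5$ illustrate the range of parameters. For $\xi=1$ we find $|\Phi|=0.34$, $\zeta\approx21$ and $\lambda\approx1.4\times10^{-6}$. Here $xy\approx0.6$, so the values in Table I apply only if the correction to the potential is small, $|a|\lesssim0.1$.

For $\lambda=0.1$ we find $|\Phi|=0.021$, with two couplings of similar size, $\zeta\approx5800$ and $\xi\approx4400$. An unsuppressed $|\Phi|^6/M_{Pl}^2$ term then corresponds to $a=1/\lambda=10$. By Eqs.~(\ref{robust1}) and (\ref{robust2}), it changes $r$ by about $2\%$ and moves $n_s$ off the line by about $2\times10^{-4}$. This example therefore agrees with observation without any suppression of the symmetric Planck corrections to the potential. As in Higgs inflation, a large $\zeta$ raises the separate question of new physics at scales below $M_{Pl}$ \cite{burgess,barbon}, which we do not address.

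The slope $-1/16$ does not by itself identify the model. If $\Theta\propto|\Phi|^m$ with $m>0$, the tightly wound limit has $T=(m+1)N$ and $\dot T=(m+1)T$. Eq.~(\ref{exact}) then gives
\begin{equation}
n_s=1-\frac{m+2}{(m+1)N}-\frac{r}{16}\;.
\end{equation}
It is the intercept $4/3$ which signals the $|\Phi|^2$ coupling to the gauge sector.

The dependence on $N$, and so on reheating, can be eliminated by using the running $\alpha_s=-dn_s/dN$. From Eq.~(\ref{line}), $\alpha_s=-4/(3N^2)+d\epsilon/dN$. From Eq.~(\ref{sr2}), $d\epsilon/dN=\epsilon\,(2\epsilon-1+n_s)$. In the tightly wound limit we therefore have, for any $\zeta$,
\begin{equation}
\alpha_s=-\frac34(1-n_s)^2+\frac{(1-n_s)\,r}{32}+\frac{5r^2}{1024}\;.
\end{equation}

\section{Conclusions}

We have extended the consistency relation of the minimal spiralling axion inflation model to all orders in the Planck corrections. The relation $\Delta n_s=-\Delta r/16$ of \cite{mcd2} is generally violated at second order. It remains exact for just one family of corrections, those equivalent to a non-minimal coupling $\zeta|\Phi|^2R$.

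For corrections with coefficients bounded by one and $|\Phi|^2\le M_{Pl}^2/4$, we have found the optimal bounds $r\ge(2.16\ldots)/N$ and $r\ge\frac{32}{25}(1-n_s)$. These place the regime considered in \cite{mcd2} above the present limit on $r$ for the usual range of $N$. The non-minimally coupled model lies outside this regime, and it agrees with the data while $|\Phi|$ remains sub-Planckian. It predicts $n_s\le1-4/(3N)-r/16$, with near equality when $r\gtrsim0.01$. A detection of tensor modes at this level, together with a more precise value of $n_s$, would test it directly.

These results hold at tree level and at leading order in slow-roll. A comparison with data at the level of a few times $10^{-4}$ in $n_s$ would require the next slow-roll order and a model of reheating.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Confinement to the groove}

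Here we estimate the corrections to the single-field description. In terms of $\chi=\theta+\Theta$, the Einstein frame potential is $U+V_1(1-\cos\chi)$, where $V_1=\Lambda_{sc}^4/F^2$. The field space metric and the relevant components of its inverse are
\begin{equation}
W\,d\tau^2-2\rho^2\dot\Theta\,d\tau\,d\chi+\rho^2d\chi^2\;,\qquad G^{\chi\chi}=\frac{W}{\rho^2W_r}\;,\qquad G^{\chi\tau}=\frac{\dot\Theta}{W_r}\;.
\end{equation}
We define
\begin{equation}
\sigma=\frac{\gamma U}{\dot\Theta V_1}\;.
\end{equation}
For small $\sigma$, the potential gradient normal to the groove vanishes when $G^{\chi\chi}V_1\chi+G^{\chi\tau}\gamma U=0$. This gives $\chi=-\sigma W_\theta/W$, so that $|\chi|\le\sigma$. The relative changes in $U$ and in $d\theta/d\tau$ are then at most of order $\sigma/\dot\Theta$.

Using $H^2=U/3$, the mass of the normal mode satisfies
\begin{equation}
\frac{m_\perp^2}{H^2}=\frac{G^{\chi\chi}V_1}{H^2}\ge\frac{3\gamma\dot\Theta}{\sigma W_r}\;.
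\end{equation}
The turning rate is given by $\Omega^2=2\epsilon H^2k_g^2$, where the geodesic curvature of the groove is
\begin{equation}
k_g=\frac{1}{\rho\sqrt{W_r}}\frac{d}{d\tau}\left(\rho\sqrt{\frac{W_\theta}{W}}\right)\;.
\end{equation}
In the cases considered, the logarithmic derivatives are at most of order one. Both $k_g^2$ and the curvature of field space are then at most of order $1/W_r$.

Integrating out a heavy normal mode gives a sound speed $c_s^{-2}\simeq1+4\Omega^2/m_\perp^2$ \cite{achucarro}. The above estimates imply that $\Omega^2/m_\perp^2=O(\sigma/(T\dot\Theta))$. The relative effect of the field space curvature on $m_\perp^2$ is of the same order, and the centrifugal shift of $\chi$ is $O(\sigma/T)$. All of these corrections vanish as $\sigma\to0$.

For the non-minimally coupled model, $\sigma=2\lambda x\Lambda^2/[(1+y)\Lambda_{sc}^4]$, which decreases as inflation proceeds. In the $\xi=1$ example, $\dot\Theta\approx37$, and $\Lambda_{sc}=0.01$ gives $\sigma\approx0.02$. In the $\lambda=0.1$ example, $\dot\Theta\approx600$, and $\Lambda_{sc}=0.004$ gives $\sigma\approx0.04$. In both cases $m_\perp^2>10^3H^2$ and $\Lambda_{sc}<|\Phi|$ at horizon exit. The latter is the condition used in \cite{mcd2} for the quarks of the gauge sector to be heavy.

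\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Expansions of $Y$}

Write $\gamma/2=1+g_1x+g_2x^2+\dots$, $w=1+w_1x+w_2x^2+\dots$ and $h=1+h_1x+h_2x^2+\dots$. Then
\begin{equation}
g_1=\frac{a_1}{2}\;,\qquad g_2=a_2-\frac{a_1^2}{2}\;,\qquad h_1=w_1-g_1\;,\qquad h_2=w_2-g_1w_1+g_1^2-g_2\;.
\end{equation}
It follows that $\bar h=1+\frac34h_1x+\frac35h_2x^2+\dots$ and $x=s-\frac14h_1s^2+\dots$. Substituting in Eq.~(\ref{Ydef}) gives
\begin{equation}
Y_1=\frac{h_1}{4}-g_1\;,\qquad Y_2=\frac25h_2-\frac14h_1^2+g_1^2-g_2\;,
\end{equation}
which are Eqs.~(\ref{Y1}) and (\ref{Y2}). As a check, $F=1+2\zeta x$ has $a_1=-4\zeta$, $a_2=12\zeta^2$, $w_1=-2\zeta$ and $w_2=4\zeta^2$. These give $Y_1=2\zeta$ and $Y_2=0$, as required.

For the expansion about the non-minimally coupled model, let $d=c+4b-a/2$. At first order in $a$, $b$ and $c$,
\begin{equation}
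\gamma=\frac{2}{1+y}\left[1+\frac{ax(1+y)}{2}\right]\;,\qquad h=1+d\,x-\frac{axy}{2}\;,\qquad\bar h=1+\frac34d\,x-\frac{3}{10}axy\;.
\end{equation}
Therefore
\begin{equation}
1+Y=(1+y)\left[1+\left(\frac d4-\frac a2\right)x-\frac7{10}axy\right]\;,
\end{equation}
which gives Eq.~(\ref{robust1}). From Eq.~(\ref{Ndef}), $2\zeta s=y\,(1+d\,x/4-axy/10)$, and so
\begin{equation}
Y=2\zeta s+\left(\frac d4-\frac a2\right)x-\frac65axy-\frac35axy^2\;.
\end{equation}
In the correction terms we may set $x=s$ and $y=2\zeta s$. Then $s\,dY/ds-Y=-\frac65axy(1+y)$, and Eq.~(\ref{identity}) gives Eq.~(\ref{robust2}).

\renewcommand{\theequation}{C-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C: Proof of the bounds for bounded coefficients}

By rescaling the argument of each series we may set $\kappa=1$. Throughout, $0<v\le t<t_c$.

We first establish a comparison inequality. Let $G=G_0+\sum_{n\ge1}G_nv^n$ with $|G_n|\le m_n$, and let $G_\pm=G_0\pm\sum_{n\ge1}m_nv^n$. Suppose that $G_->0$ and $vG_+'\le G_+$. Then
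\begin{equation}\label{lemma}
\frac{vG_-'}{G_-}\le\frac{vG'}{G}\le\frac{vG_+'}{G_+}\le1\;.
\end{equation}
To see this, note that for any $\mu\le1$ the expression
\begin{equation}
vG'-\mu G=-\mu G_0+\sum_{n\ge1}(n-\mu)G_nv^n
\end{equation}
is non-decreasing in each $G_n$. Choosing $\mu=vG_+'/G_+$ makes its maximum zero, and choosing $\mu=vG_-'/G_-$ makes its minimum zero. Since $G>0$, Eq.~(\ref{lemma}) follows.

We apply this to $f$, $z$, $p$ and $q\equiv2f+vf'=\gamma f$. For these functions,
\begin{equation}
f_+=z_+=\frac1{1-v}\;,\qquad p_+=\frac1{(1-v)^2}\;,\qquad q_+=\frac{2-v}{(1-v)^2}\;,
\end{equation}
\begin{equation}
f_-=z_-=\frac{1-2v}{1-v}\;,\qquad p_-=2-\frac1{(1-v)^2}\;,\qquad q_-=\frac{2-7v+4v^2}{(1-v)^2}\;.
\end{equation}
For $v<t_c$, each $G_-$ is positive and each $vG_+'/G_+$ is at most $2v/(1-v)<1$, so Eq.~(\ref{lemma}) applies. Applied to $f$, and using $v/(1-v)<\sqrt2-1<1-2v$, it gives
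\begin{equation}\label{grange}
1<\gamma_-\le\gamma\le2+\frac{v}{1-v}<1+\sqrt2\;.
\end{equation}
Applied to $z$ and $p$, it shows that $\omega\equiv vw'/w$ is largest, at every $v$, when $b_n=c_n=1$. In that case $w=(1-v)^{-5}$ and $\omega=5v/(1-v)$. Similarly, $\omega$ is smallest when $b_n=c_n=-1$.

From Eq.~(\ref{Ydef}),
\begin{equation}\label{Sint}
\frac{r}{r_0}=\frac32\int_0^1u^2\,\frac{\gamma(t)^2}{\gamma(ut)}\,\frac{w(ut)}{w(t)}\,du\;.
\end{equation}
The ratio $w(ut)/w(t)=\exp(-\int_{ut}^t\omega\,dv/v)$ depends only on $b_n$ and $c_n$. It is smallest for $b_n=c_n=1$ and largest for $b_n=c_n=-1$.

The other factor depends only on the $a_n$. We now show that it increases with each of them. We have
\begin{equation}
\frac{\partial}{\partial a_n}\ln\frac{\gamma(t)^2}{\gamma(v)}=2D_n(t)-D_n(v)\;,\qquad D_n(v)=\frac{v^n\,[n+2-\gamma(v)]}{q(v)}\;.
\end{equation}
By Eq.~(\ref{grange}), $D_n>0$. Eq.~(\ref{lemma}) gives $q(t)/q(v)\le t/v$, and so
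\begin{equation}
\frac{D_n(v)}{D_n(t)}\le\frac{n+2-\gamma(v)}{n+2-\gamma(t)}\;.
\end{equation}
For $n\ge2$, Eq.~(\ref{grange}) shows that the right-hand side is less than $3/(3-\sqrt2)<2$.

For $n=1$ we write $3-\gamma=E/f$, where $E=f-vf'=1-\sum_n(n-1)a_nv^n$. Since $|E-1|\le v^2/(1-v)^2<3-2\sqrt2$,
\begin{equation}
\frac{E(v)}{E(t)}<\frac{4-2\sqrt2}{2\sqrt2-2}=\sqrt2\;.
\end{equation}
Eq.~(\ref{lemma}) also gives $f(t)/f(v)\le f_+(t)/f_+(v)\le1/(1-t)<\sqrt2$. The product of these two ratios is less than 2. Hence $2D_n(t)-D_n(v)>0$ for every $n$ and every allowed set of coefficients.

The allowed coefficients form a convex set, and the series can be differentiated term by term along any segment in it. Integrating along the segment from $a_n=-1$ to the given $a_n$, and then along the segment to $a_n=1$, shows that $\gamma(t)^2/\gamma(v)$ is smallest for $a_n=-1$ and largest for $a_n=1$. Together with Eq.~(\ref{Sint}), this proves Eqs.~(\ref{range}) and (\ref{Sminus}). All intermediate values of $r$ occur by continuity.

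To prove Eq.~(\ref{local}), we use $\epsilon=\gamma^2/(2W)$ and $\dot W/W=3+\omega$ in Eq.~(\ref{sr2}). This gives
\begin{equation}
1-n_s=\frac r8\left[1+\frac{3+\omega}{\gamma}+2v\frac{d}{dv}\left(\frac1\gamma\right)\right]_{v=t}\;.
\end{equation}
The second term is at most $(3+2t)/[(1-t)\gamma_-(t)]$. For the third term we write
\begin{equation}
\frac1\gamma=\frac12-\frac{vf'}{4}\sum_{j\ge0}\left(1-\frac q2\right)^j\;,
\end{equation}
which converges absolutely because $q_->0$. The Taylor coefficients of $-vf'$ and of $1-q/2$ are bounded in modulus by their values at $a_n=-1$, and those values are non-negative. The same is therefore true of the coefficients of $1/\gamma$. Hence $d(1/\gamma)/dv\le d(1/\gamma_-)/dv$. Both terms reach their maxima at $a_n=-1$ and $b_n=c_n=1$, which proves Eq.~(\ref{local}) and its optimality.

Finally, with $\nu=1-v$, the integrand of Eq.~(\ref{Sminus}) is
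\begin{equation}
\frac{1}{\nu^4}-\frac{5}{\nu^3}+\frac{14}{\nu^2}-\frac{36}{\nu}+\frac{144\nu-92}{4\nu^2-\nu-1}\;.
\end{equation}
Its integral over $3/4\le\nu\le1$ is the bracket in Eq.~(\ref{Snum}), which equals $0.010004$. The prefactor at $t=1/4$ is $81/2$.

\renewcommand{\theequation}{D-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix D: Proof of the inequalities for the non-minimal coupling}

Let $M=T+\dot T$. We must show that $\frac43T^2\le NM\le\frac{25}{12}T^2$. Denote the three terms of Eqs.~(\ref{TN}) and (\ref{Mdef}) by $N_i$, $T_i$ and $M_i$, in the order written. They are all positive, and they satisfy
\begin{equation}
(T_1,M_1)=(3,12)\,N_1\;,\qquad(T_2,M_2)=(1,2)\,N_2\;,\qquad M_3=\frac{3+2y}{1+y}\,T_3\;.
\end{equation}

For the lower bound, $N_1M_1=\frac43T_1^2$ and $N_2M_2=2T_2^2$. For the third term we use
\begin{equation}
\frac{d}{dy}\left[y-\ln(1+y)-\frac{3y^2}{2(3+2y)}\right]=\frac{y^3}{(1+y)(3+2y)^2}\ge0\;.
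\end{equation}
The bracket vanishes at $y=0$, so $N_3\ge9y^2/[8(3+2y)]$ and $N_3M_3\ge\frac32T_3^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}
NM\ge\Big(\sum_i\sqrt{N_iM_i}\Big)^2\ge\frac43T^2\;.
\end{equation}
Equality is approached as $x\to0$ and $\Lambda\to0$ at fixed $N$ and $\zeta$.

For the upper bound, $3N_i+M_i=5T_i$ for $i=1,2$. For the third term,
\begin{equation}
\frac{d}{dy}\left(5T_3-M_3-3N_3\right)=\frac{3y(1+3y)}{4(1+y)^3}\ge0\;,
\end{equation}
and $5T_3-M_3-3N_3$ vanishes at $y=0$. Therefore $3N+M\le5T$, and
\begin{equation}
12NM\le(3N+M)^2\le25T^2\;.
\end{equation}
Equality is approached when $y\to0$ with $N_2=9N_1$. It is also approached at fixed sub-Planckian $x$ when $y\to\infty$ with $N_3=9N_1$.

\end{document}
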